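\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\db}{\mathbf{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Vg}{\mathrm{vol}_g}
\newcommand{\intr}{\mathrm{intr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1 (#2).}\ }

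\begin{document}

\title[Global vortex motion for the extrinsic Ginzburg-Landau flow]{The global motion law of vortices for the extrinsic Ginzburg-Landau flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, as $\eps\to0$, the gradient flow of the functional
\[
\frac12\int_M |Du|^2+|\Sh u|^2+\frac1{2\eps^2}(1-|u|^2)^2
\]
for tangent vector fields on a closed surface $M\subseteq\R^3$ with shape operator $\Sh$. For well-prepared data and short times, Canevari and Segatti proved an energy inequality for the limit vortices. They formally derived a system in which the gradient flow of the renormalized energy is coupled to an elliptic equation for a phase. We prove that this system holds, with no assumption on the regularity or non-degeneracy of the phase. The result is global in time. It applies to all data of modulus at most one with energy $O(|\log\eps|)$ and bounded harmonic flux, and the last condition is necessary. The vortices may have arbitrary degrees, and they collide or split only at finitely many times. An example shows that the limit energy can also jump when no collision occurs.
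\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper is about the motion of Ginzburg-Landau vortices on a surface whose embedding in space enters the energy. Let $M\subseteq\R^3$ be a smooth, closed, connected, oriented surface, with induced metric $g$, Levi-Civita connection $D$, Gauss curvature $\kappa$ and shape operator $\Sh$. We write $i$ for the rotation by $\pi/2$ in the tangent planes, $\|\cdot\|$ for the $L^2(M)$-norm, and
\[
L:=|\log\eps|.
\]
The volume form is omitted from integrals. The extrinsic Ginzburg-Landau energy of a tangent field $u$, which arises in models of nematic shells \cite{NV}, is
\[
F_\eps(u):=\int_M e_\eps(u),\qquad e_\eps(u):=\tfrac12|Du|^2+\tfrac12|\Sh u|^2+V,\qquad V:=\frac{(1-|u|^2)^2}{4\eps^2}.
\]
With $\Delta_g=-D^*D$, its gradient flow on the time scale of the vortices is
\begin{equation}\label{GL}
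\frac1L\,\partial_tu_\eps-\Delta_gu_\eps+\Sh^2u_\eps+\frac1{\eps^2}(|u_\eps|^2-1)u_\eps=0,\qquad u_\eps(0)=u_\eps^0 .
\end{equation}
Vortices are detected by the current $j(u):=(Du,iu)$ and the vorticity $\omega(u):=\d j(u)+\kappa\Vg$. One also needs the flux $\xi(u)$, which is the $L^2$-projection of $j(u)$ on the harmonic $1$-forms.

The static theory is due to Ignat and Jerrard \cite{IJ}. Let $\a=(a_1,\dots,a_n)$ be distinct points and $\db=(d_1,\dots,d_n)$ integers with sum $\chi(M)$. Let $\alpha[\a,\db]$ be the co-exact $1$-form with $\d\alpha=2\pi\sum_kd_k\delta_{a_k}-\kappa\Vg$. A canonical harmonic field is a unit field $u^*\in W^{1,1}$ with $j(u^*)=\alpha[\a,\db]+\xi$, where $\xi$ is harmonic. It exists exactly when $\xi$ lies in a set $\LL(\a,\db)$, a translate of a fixed lattice that depends continuously on $\a$. It is unique up to a constant rotation. The renormalized energy is
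\begin{gather*}
W(\a,\db,\xi,\theta):=W^{\intr}(\a,\db,\xi)+\GG(u^*,\theta),\qquad
\GG(u^*,\theta):=\frac12\int_M|\d\theta|^2+|\Sh(e^{i\theta}u^*)|^2,\\
W^{\intr}(\a,\db,\xi):=\lim_{\delta\to0}\Big(\frac12\int_{M\setminus\bigcup_kB_\delta(a_k)}|Du^*|^2+\pi\sum_kd_k^2\log\delta\Big).
\end{gather*}
We call $v=e^{i\theta}u^*$ a \emph{stationary field} for $(\a,\db,\xi)$ if $\theta\in H^1(M)$ is a critical point of $\GG(u^*,\cdot)$, that is,
\begin{equation}\label{EL}
-\Delta\theta+(\Sh^2v,iv)=0 .
\end{equation}
We then write $W(v)$ and $\nabla_\a W(v)$ for the renormalized energy and its gradient (see Section~\ref{sec:grad}).

The closest earlier result is \cite[Theorem~1]{CS2}, by Canevari and Segatti. They take well-prepared data: $|u^0_\eps|\le1$, there are $n$ limit vortices of degree $\pm1$, and $F_\eps(u_\eps^0)=\pi nL+W+n\gamma+o(1)$, where $\gamma$ is the core energy. They show that, for a short time, $F_\eps(u_\eps(t))-\pi nL$ converges to a non-increasing function $\varphi$, and that
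\begin{equation}\label{CS}
-\varphi'(t)\ge\frac\pi2|\a'(t)|^2+\frac1{2\pi}|\nabla_\a W(v(t))|^2,\qquad \varphi(t)\ge W(v(t))+n\gamma
\end{equation}
for some stationary fields $v(t)$. They observe that \eqref{CS} would give the equation $\pi\a'=-\nabla_\a W$ if the phase $\theta$ were absolutely continuous in time. However, $\GG$ is not convex, and \eqref{EL} says nothing about $\partial_t\theta$.

This difficulty is absent when $\Sh=0$. In that case the motion law for well-prepared data, up to the first collision, was proved in \cite{CS1}, after the planar results \cite{Lin,JS98,SS} and the scalar result on surfaces \cite{ChS}. In the Euclidean setting much more is known. Serfaty \cite{Ser} continued the law past collisions. Bethuel, Orlandi and Smets \cite{BOS1,BOS2,BOS3} obtained it in $\R^2$, for all degrees and except at finitely many times, under a logarithmic energy bound alone.

We prove the exact motion law for \eqref{GL} in this generality. Our only assumptions are that, for some constant $\Lambda$,
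\begin{gather}
u^0_\eps\in H^1,\qquad |u_\eps^0|\le1,\qquad F_\eps(u_\eps^0)\le\Lambda L,\label{H1}\\
\|\xi(u_\eps^0)\|\le\Lambda.\label{H2}
\end{gather}

\begin{mainthm}\label{main}
Let $u_\eps$ solve \eqref{GL}, with data satisfying \eqref{H1}--\eqref{H2}. Along a subsequence, there are times $0=t_0<\dots<t_m<t_{m+1}=+\infty$, with $m\le\Lambda/\pi$, such that the following holds for all $p\in(1,2)$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For every $t\ge0$, $\omega(u_\eps(t))\to\omega(t)$ in $W^{-1,p}(M)$ and $\xi(u_\eps(t))\to\xi(t)$. Both limits are continuous on $[0,+\infty)$, the first one weakly-$*$ as a measure.
\item On each interval $I_l:=(t_l,t_{l+1})$ we have $\omega(t)=2\pi\sum_{k=1}^nd_k\delta_{a_k(t)}$ and $\xi(t)\in\LL(\a(t),\db)$. The number $n\ge 0$ and the non-zero integers $d_k$ depend only on $l$. The points $a_k(t)$ are distinct, locally Lipschitz in $t$, and have limits at the finite endpoints of $I_l$. The integer $N_l:=\sum_kd_k^2$ is strictly decreasing in $l$. For every $t\in I_l$,
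\[
\frac{e_\eps(u_\eps(t))}L\rightharpoonup\pi\sum_kd_k^2\delta_{a_k(t)},\qquad F_\eps(u_\eps(t))-\pi N_lL\to\varphi(t)\in\R .
\]
\item For a.e.\ $t\in I_l$, the sequence $u_\eps(t)$ is precompact in $W^{1,p}$. \emph{Every} cluster point $v$ is a stationary field for $(\a(t),\db,\xi(t))$, and
\begin{equation}\label{law}
\pi d_k^2\,a_k'(t)=-\nabla_{a_k}W(v)\qquad\text{for } k=1,\dots,n.
\end{equation}
\item If $s<t$ are continuity points of $\varphi$ in $I_l$, then
\[
\varphi(s)-\varphi(t)=\pi\int_s^t\sum_kd_k^2|a_k'|^2\,\d\tau+\sum_{s<\tau<t}\big(\varphi(\tau^-)-\varphi(\tau^+)\big).
\]
\item Let $0\le l\le m$ and $x\in M$, and let $2\pi d$ be the mass of $\omega(t_l)$ at $x$. The trajectories that leave $x$ at time $t_l$ satisfy $\sum d_k=d$ and $\sum d_k^2\le d^2$. If $l\geq1$, those that reach $x$ at time $t_l$ satisfy $\sum d_k=d$ and $\sum d_k^2\ge d^2$. Each inequality is strict if it involves two or more trajectories.
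\end{enumerate}
\end{mainthm}

For simple vortices we obtain the system proposed in \cite{CS2}, up to the first collision and whatever the excess of energy in the data.

\begin{maincor}\label{cor}
Assume in addition that $\omega(u_\eps^0)\to2\pi\sum_{k=1}^nd_k\delta_{a_k^0}$, with distinct points and $d_k=\pm1$, and that $\xi(u^0_\eps)\to\xi^0$. Then the vortices on $I_0$ have degrees $d_1,\dots,d_n$, with $\a(0)=\a^0$ and $\xi(0)=\xi^0$, and $t_1$ is their first collision time. For a.e.\ $t<t_1$ and every cluster point $v$ of $u_\eps(t)$,
\[
\a'(t)=-\frac1\pi\nabla_\a W(v),\qquad\varphi(t)=W(v)+n\gamma .
\]
If all the $d_k$ have the same sign, then $t_1=+\infty$.
\end{maincor}

In particular, both inequalities in \eqref{CS} are equalities almost everywhere. The time regularity of $\theta$, from which the law was formally derived in \cite{CS2}, can fail, and the jumps in (iv) cannot be dropped.

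\begin{mainprop}\label{ex}
Let $M$ be an ellipsoid of revolution other than a sphere, and let $t_*>0$. There are well-prepared data for which two vortices rest at the poles for all times and $\varphi$ jumps at $t_*$. There are also well-prepared data for which the limit phase does not minimize $\GG$.
\end{mainprop}

Condition \eqref{H2} is void in genus zero, and it holds for well-prepared data \cite[Theorem~2.5]{IJ}. In positive genus it does not follow from \eqref{H1}, because one may rotate a field by a circle-valued map that winds $\lfloor\sqrt L\rfloor$ times around a handle. It is necessary: by Proposition~\ref{length}, under \eqref{H1} the flux is bounded at some time only if it is bounded at time $0$.

The proof uses only that $\Sh$ is smooth and symmetric. It therefore covers the intrinsic flow as well, for which Theorem~\ref{main} seems also to be new. We do not claim that the limit is unique. Nor do we prove that the fields $u_\eps(t)$ themselves converge along a subsequence independent of $t$.

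Several ideas come from earlier work. Following \cite{Ser}, we regard $u_\eps(t)$ as an approximate critical point and turn a static estimate into a differential inequality for the energy. We exclude the splitting of multiple vortices through the variance of a cluster, as in \cite{BOS3}. The comparison between dissipation and slope is that of \cite{SS}. These arguments lead to \eqref{law} with the force \emph{averaged} over possible fast oscillations of the phase.

The main new step removes this average. The \L ojasiewicz--Simon inequality gives a chain rule along arbitrary families of stationary fields, with no continuity in time. This forces equality in Jensen's inequality. For multiple degrees we must also control the energy of the cores, which need not be radial \cite{CLWY}, and we show that it takes only countably many values. Quasi-stationary limits with a prescribed load, in place of the feedback \eqref{law}, are studied in \cite{AR,ARS}.

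Section~\ref{sec:reno} contains the chain rule and the result on core energies. Section~\ref{sec:dyn} analyses first the stationary equation and then the flow, and ends with the proofs of the three statements above.

\section{The renormalized energy and its gradient}\label{sec:reno}

\subsection{The gradient of \texorpdfstring{$W$}{W}}\label{sec:grad}

We identify $1$-forms and vector fields by means of $g$. Near the diagonal, the Green function of $M$ is $G=-\frac1{2\pi}\log\dist+H$ with $H\in C^1$. It satisfies $|\nabla_xG|\le C/\dist$ and $|\nabla_x\nabla_yG|\le C/\dist^2$. Let $\psi_0$ be a solution of $-\Delta\psi_0=\bar\kappa-\kappa$ with zero mean, where $\bar\kappa$ is the average of $\kappa$. Put $\psi:=\psi_0+2\pi\sum_kd_kG(\cdot,a_k)$, so that $\alpha[\a,\db]=-i\nabla\psi$. By \cite[Proposition~2.4]{IJ}, $W^\intr=W_0(\a,\db)+\frac12\|\xi\|^2$, where
\begin{equation}\label{W0}
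W_0=2\pi^2\sum_{k\ne l}d_kd_lG(a_k,a_l)+2\pi\sum_k\big(\pi d_k^2H(a_k,a_k)+d_k\psi_0(a_k)\big)+\tfrac12\|\d\psi_0\|^2 .
\end{equation}

We use the following facts from \cite[Lemma~3.3]{CS1} and \cite[Proposition~1, Lemma~6, Proposition~7]{CS2}. Given $\xi\in\LL(\a,\db)$, there is a unique smooth map $\Xi$ near $\a$ with $\Xi(\b)\in\LL(\b,\db)$ and $\Xi(\a)=\xi$. Let $u^*[\b]$ be the canonical field for $(\b,\db,\Xi(\b))$ with a prescribed value at a point away from the vortices. Then $\b\mapsto u^*[\b]$ is differentiable with values in $L^p$, for $p<2$. By definition, $\nabla_\a W$ is the gradient at $\a$ of
\[
\b\mapsto W^\intr(\b,\db,\Xi(\b))+\GG(u^*[\b],\theta).
\]
Finally, consider the traceless tensor
\[
\Sigma(u)(X,Y):=(D_Xu,D_Yu)-\tfrac12|Du|^2(X,Y),
\]
and let $\nu$ be the outer normal to $B_\delta(a_k)$. If $v$ is stationary and $\dv X=0$ near $a_k$, then $\int_{\partial B_\delta(a_k)}\Sigma(v)(X,\nu)\to(\nabla_{a_k}W(v),X(a_k))$ as $\delta\to0$.

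This limit is easy to compute. By \eqref{EL}, $\theta\in W^{2,q}$ for all $q<\infty$. Put $\psi_k:=\psi+d_k\log\dist(\cdot,a_k)$. On $\partial B_\delta(a_k)$ we have $j(v)=d_ki\nu/\delta+J_k+o(1)$, where $J_k:=(-i\nabla\psi_k+\xi+\nabla\theta)(a_k)$. Hence, for every smooth $X$,
\begin{equation}\label{residue}
\lim_{\delta\to0}\int_{\partial B_\delta(a_k)}\Sigma(v)(X,\nu)=2\pi d_k(iJ_k,X(a_k))-\frac\pi2d_k^2\dv X(a_k),
\end{equation}
and therefore
\begin{equation}\label{force}
\nabla_{a_k}W(v)=2\pi d_k\,iJ_k=2\pi d_k\,(\nabla\psi_k+i\xi+i\nabla\theta)(a_k).
\end{equation}

\subsection{A chain rule along stationary fields}

Differences of nearby points are taken in local coordinates.

\begin{lemma}\label{chain}
Let $v_n$ and $v$ be stationary fields for $(\a^n,\db,\xi^n)$ and $(\a,\db,\xi)$. Assume that $\a^n\to\a$, $\xi^n\to\xi$ and $v_n\to v$ in $L^2$. Then
\[
W(v_n)-W(v)=(\nabla_\a W(v),\a^n-\a)+o(|\a^n-\a|).
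\]
Moreover, $W$ takes finitely many values on the stationary fields for a given triple $(\a,\db,\xi)$.
\end{lemma}

\begin{proof}
Since the lattice is discrete, $\xi^n=\Xi(\a^n)$ for large $n$. Write $v_n=e^{i\theta_n}u^*[\a^n]$ and $v=e^{i\theta}u^*[\a]$, and put $\delta_n:=|\a^n-\a|$. By \eqref{EL}, $\nabla\theta_n$ is bounded in $W^{1,4}$. After adding multiples of $2\pi$, we have $\theta_n\to\theta$ in $C^1$. Now
\[
\GG(u^*[\a^n],\theta_n)-\GG(u^*[\a],\theta_n)=\frac12\int_M\big(\Sh^2e^{i\theta_n}(u^*[\a^n]+u^*[\a]),\,e^{i\theta_n}(u^*[\a^n]-u^*[\a])\big).
\]
The first factor tends to $2\Sh^2v$ in $L^3$, and $u^*[\cdot]$ is differentiable in $L^{3/2}$. So this difference equals $(\nabla_\a\GG,\a^n-\a)+o(\delta_n)$. As $W^\intr$ is differentiable, it remains to show that $\mathcal E:=\GG(u^*[\a],\cdot)$ satisfies $\mathcal E(\theta_n)-\mathcal E(\theta)=o(\delta_n)$.

The potential in $\mathcal E$ has the form $A_0+A_1\cos2\theta+A_2\sin2\theta$ with $A_l\in L^\infty$. Since $\|\theta\|_{L^k}\le C\sqrt k\,\|\theta\|_{H^1}$, the functional $\mathcal E$ is analytic on $H^1(M)$. Its Hessian is $-\Delta$ plus a bounded potential, hence Fredholm of index zero from $H^1$ to $H^{-1}$. Under these conditions the \L ojasiewicz--Simon inequality (\cite{Simon}, \cite[Theorem~1]{FM}) gives $\sigma>0$ such that
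\[
|\mathcal E(\theta')-\mathcal E(\theta)|\le C\|\mathcal E'(\theta')\|_{H^{-1}}^{1+\sigma}\qquad\text{for $\theta'$ near $\theta$ in $H^1$.}
\]
Since $\theta_n$ is critical for $\GG(u^*[\a^n],\cdot)$, we have
\[
\|\mathcal E'(\theta_n)\|_{H^{-1}}\le C\|u^*[\a^n]-u^*[\a]\|_{L^{3/2}}\le C\delta_n .
\]
This proves the expansion. For a fixed triple, the stationary fields form a compact set on which $W$ is locally constant, which gives the last claim.
\end{proof}

\subsection{The core energies}

Let $\mathcal U$ be the set of solutions $U\colon\R^2\to\C$ of $-\Delta U=(1-|U|^2)U$ with $|U|\le1$ and $\int(1-|U|^2)^2<\infty$. By \cite[Theorem~1, Proposition~1]{BMR}, each $U\in\mathcal U$ satisfies $|U|\to1$ at infinity, has a degree $q$ there, and
\begin{equation}\label{BMR}
\frac14\int_{\R^2}(1-|U|^2)^2=\frac\pi2q^2 .
\end{equation}
Moreover, outside a ball, $U=e^{s+i(q\phi+\tau)}$ with $s\in H^1$ and $\nabla\tau\in L^2$, where $\phi$ is the polar angle. Put $e(U):=\frac12|\nabla U|^2+\frac14(1-|U|^2)^2$ and
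\[
\gamma(U):=\lim_{R\to\infty}\Big(\int_{B_R}e(U)-\pi q^2\log R\Big).
\]
If $|q|=1$, then $U$ is the radial vortex up to symmetries \cite{Mir}, and $\gamma(U)$ is the constant $\gamma$ of \cite{BBH}.

\begin{lemma}\label{cores}
The set $\{\gamma(U):U\in\mathcal U\}$ is countable.
\end{lemma}

\begin{proof}
Fix integers $q$ and $R\ge1$, and let $\Omega:=\{|y|>R\}$. Let $\mathcal M$ be the set of maps $U\in H^2_{\rm loc}$ that have the above form on $\Omega$, with $s\in H^2(\Omega)$ and $\nabla\tau\in H^1(\Omega)$. These norms and that of $H^2(B_{2R})$ make $\mathcal M$ a separable metric space. Each $U\in\mathcal U$ belongs to one of these countably many spaces. Indeed, all its derivatives are bounded, and the equation in polar form shows that $\Delta s$ and $\Delta\tau$ are square integrable outside a ball. By Lindel\"of's theorem, it suffices to prove that $\gamma$ is locally constant on $\mathcal U\cap\mathcal M$.

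Since $\nabla\phi\cdot\nabla\tau$ has zero integral on centred annuli, $\gamma$ is defined on all of $\mathcal M$ by the absolutely convergent expression
\begin{multline*}
\gamma(U)=\int_{B_R}e(U)-\pi q^2\log R\\
+\int_\Omega\Big[\frac{e^{2s}}2(|\nabla s|^2+|\nabla\tau|^2)+(e^{2s}-1)\Big(\frac{q^2}{2|y|^2}+q\nabla\phi\cdot\nabla\tau\Big)+\frac{(1-e^{2s})^2}4\Big].
\end{multline*}
Fix $U\in\mathcal U\cap\mathcal M$. For $k=1,2$, let $X_k$ be the Hilbert space of maps $z\in H^k_{\rm loc}(\R^2;\C)$ such that $z/U=s'+i\tau'$ on $\Omega$, with $s'\in H^k(\Omega)$ and $\nabla\tau'\in H^{k-1}(\Omega)$. Truncation and logarithmic cut-offs show that $C_c^\infty$ is dense in $X_1$. Take a smooth $\chi$ that vanishes near $\overline{B_R}$ and equals $1$ outside $B_{2R}$. Much as in \cite{dPKM}, set
\[
U_z:=U+z+\chi\,U\,(e^{z/U}-1-z/U).
\]
This maps a neighbourhood of $0$ in $X_2$ homeomorphically onto a neighbourhood of $U$ in $\mathcal M$. Outside $B_{2R}$, it replaces $(s,\tau)$ by $(s+s',\tau+\tau')$.

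In the plane, $H^2$ is an algebra that acts on $H^1$, and $H^1\subset L^4$. Hence $\mathcal E(z):=\gamma(U_z)$ is analytic near $0\in X_2$, and its differential $\mathcal E'$ is an analytic map into $Y:=X_1^*\cap L^2(\R^2)$. If $U_z\in\mathcal U$, then $\mathcal E'(z)$ vanishes on $C^\infty_c$, so $\mathcal E'(z)=0$.

Outside $B_{2R}$, the integrand of $\mathcal E''(0)$ is $e^{2s}(|\nabla s'|^2+|\nabla\tau'|^2+2e^{2s}s'^2)$, plus terms that contain an undifferentiated factor $s'$ and a coefficient vanishing at infinity. Thus $\mathcal E''(0)$ is the sum of a coercive form and a compact form on $X_1$, and it is Fredholm from $X_1$ to $X_1^*$. If $z\in X_1$ and $\mathcal E''(0)z\in Y$, then $\Delta s'$ and $\Delta\tau'$ are square integrable outside a ball, and elliptic regularity gives $z\in X_2$. So $\mathcal E''(0)\colon X_2\to Y$ is Fredholm too.

By the analytic implicit function theorem, the zeros of $\mathcal E'$ near $0$ lie on a finite-dimensional analytic submanifold of $X_2$. They are critical points of the restriction of $\mathcal E$ to it. By \L ojasiewicz's gradient inequality, an analytic function of finitely many variables is locally constant on its critical set. This proves the lemma.
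\end{proof}

For the same reason, each Kirchhoff function
\begin{equation}\label{Kirch}
\mathcal K(y_1,\dots,y_k):=-\pi\sum_{J\ne J'}q_Jq_{J'}\log|y_J-y_{J'}|,\qquad q_J\in\Z,
\end{equation}
defined on distinct points of $\R^2$, has countably many critical values. We denote by $\mathcal C$ the \emph{countable} set of all finite sums of such critical values and of numbers $\gamma(U)$.

\section{Vortex dynamics}\label{sec:dyn}

\subsection{Approximate solutions of the stationary equation}

In this subsection, $u=u_\eps$ is a sequence of smooth fields such that
\begin{equation}\label{static}
|u|\le1,\quad F_\eps(u)\le\Lambda L,\quad\|f\|\le L,\qquad f:=-\Delta_gu+\Sh^2u+\eps^{-2}(|u|^2-1)u .
\end{equation}
We drop the index $\eps$ and pass to subsequences freely. Unless stated otherwise, constants may depend on the subsequence.

Let $\Pi$ be the orthogonal projection on closed $1$-forms. Write $\beta:=\Pi j(u)=\d\theta+\xi$, where $\theta$ has zero mean and $\xi=\xi(u)$, and set
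\[
\DD:=L\|f\|^2,\qquad K:=2+\DD+\|\xi\| .
\]
We have $\d^*j(u)=-(\Delta_gu,iu)$ and $\|\beta\|^2\le2\Lambda L$. Hence, for all $q<\infty$,
\begin{equation}\label{theta}
-\Delta\theta=(f-\Sh^2u,iu),\qquad\|\beta\|_{L^q}\le C_q\min(K,L).
\end{equation}
For a smooth vector field $X$, integration by parts gives
\begin{equation}\label{stress}
\int_M(f,D_Xu)=\int_M\big[(\Sigma(u),DX)-V\dv X+\mathcal R(u,X)\big].
\end{equation}
Here $\mathcal R(u,X):=\sum_l(D_{\tau_l}u,R(\tau_l,X)u)+(\Sh^2u,D_Xu)$, where $R$ is the curvature tensor and $(\tau_l)$ is an orthonormal basis. So $|\mathcal R|\le C|X||Du|$. The term $(\Sigma,DX)$ vanishes wherever $X$ is constant in isothermal coordinates.

The blow-up of $u$ at $x$ is the map $y\mapsto u(\exp_x(\eps y))$, read in a smooth unit frame.

\begin{lemma}\label{structure}
Along a subsequence there are finitely many points $x_j=x_{j,\eps}$, called \emph{cores}, with $|u(x_j)|\le\frac12$ and $\dist(x_j,x_l)/\eps\to\infty$ for $j\neq l$, that have the following properties. The blow-up at $x_j$ converges in $H^1_{\rm loc}$ and locally uniformly to some $U_j\in\mathcal U$ of degree $q_j\ne0$, and $\sum_j q_j=\chi(M)$. Let $r$ be the distance to the cores ($r\equiv1$ if there are none), and put
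\[
w:=1+r/\eps,\qquad\alpha:=\alpha[\mathbf x,\mathbf q],\qquad Z:=Du-(\alpha+\beta)\otimes\frac{iu}{|u|}.
\]
Then, for some $R_0$, we have $|u|>\frac12$ on $\{r\ge R_0\eps\}$ and
\begin{equation}\label{weighted}
\int_{\{r\ge R_0\eps\}}w\,(|Z|^2+V)\le C .
\end{equation}
In particular, $\int_MV\le C$ and $\|Du\|_{L^1}\le CK$.
\end{lemma}

\begin{proof}
\step1{The cores} This step follows \cite{BBH,Str}. By elliptic estimates, the blow-ups at arbitrary points are bounded in $H^2_{\rm loc}$. So $|u(x)|\le\frac12$ implies $\int_{B_\eps(x)}V\ge c>0$.

Let $s\in\{\frac12,\frac18\}$ and $\varrho:=\dist(\cdot,x)$. Use $X=\zeta(\varrho)\varrho\nabla\varrho$ in \eqref{stress}, where $0\le\zeta\le 1$, $\zeta=1$ on $[0,\eps^{2s}]$, $\zeta=0$ beyond $\eps^s$, and $|\varrho\zeta'|\le C/L$. Since $DX=\zeta\,\mathrm{Id}+O(1/L)$ and $|X|\le\eps^s$, we get, uniformly in $x$,
\begin{equation}\label{poho}
\int_{B_{\eps^{2s}}(x)}V\le\frac CL\int_{B_{\eps^s}(x)}e_\eps(u)+o(1).
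\end{equation}
With $s=\frac12$, this shows that every point of $\{|u|\le\frac12\}$ is the centre of a ball of radius $\eps^{1/2}$ with energy at least $cL$. So boundedly many balls of radius $2\eps^{1/2}$ cover this set. With $s=\frac18$, the integral of $V$ on every ball of radius $\eps^{1/4}$ is bounded. Hence a maximal $2\eps$-separated subset of $\{|u|\le\frac12\}$ has bounded cardinality. Along a subsequence, we keep one point from each group of its points at mutual distance $O(\eps)$. These are the cores. We note that
\begin{equation}\label{Vw}
\int_M\frac Vw\le\int_{\{r\le\eps^{1/4}\}}V+\eps^{3/4}\Lambda L\le C .
\end{equation}

By \eqref{poho}, every limit of blow-ups lies in $\mathcal U$. By \eqref{BMR}, it has modulus one if its degree is zero. Thus $q_j\ne0$. Limits at points where $r/\eps\to\infty$ have no zeros, so they have modulus one. Therefore, for every $\rho_0<1$ there is $R_1$ such that $|u|>\rho_0$ on $\{r\ge R_1\eps\}$ for small $\eps$.

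\step2{The current} The function $1/w$ is a maximum of finitely many weights $(1+\dist(\cdot,x_j)/\eps)^{-1}$, whose Muckenhoupt $A_1$ constants are bounded. So the $A_2$ constant of $w$ is bounded. As $\Pi$ is a Calder\'on--Zygmund operator, its norm on $L^2(w)$ is at most some $C_1$ independent of $\eps$ \cite{CF}. Choose $\rho_0\in(\frac12,1)$ with $C_1(1-\rho_0^2)\le\frac12$. Take $R_1$ as above, and set $R_0:=2R_1$.

Put $\rho:=|u|$, $\hat\rho:=\max(\rho,\rho_0)$, $\hat u:=u/\hat\rho$ and $\hat\jmath:=j(\hat u)=j(u)/\hat\rho^2$. The form $\omega(\hat u)$ is supported in the balls $B_{R_1\eps}(x_j)$ and has integral $2\pi q_j$ on the $j$-th one. In particular, $\sum q_j=\chi(M)$. The $H^2$ bound on blow-ups gives $\|\omega(\hat u)\|_{L^4}\le C\eps^{-3/2}$. By the bounds on $G$, the co-exact part $\hat\alpha:=\hat\jmath-\Pi\hat\jmath$ satisfies
\begin{equation}\label{alpha}
|\hat\alpha|\le\frac C{\eps w}\ \text{ on }M,\qquad|\hat\alpha-\alpha|\le\frac{C\eps}{r^2}\ \text{ on }\{r\ge R_0\eps\}.
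\end{equation}
From \eqref{Vw}, \eqref{theta} and H\"older's inequality,
\begin{equation}\label{source}
\int_Mw(1-\rho^2)^2(|\hat\alpha|^2+|\beta|^2)\le C\int_M\frac Vw+\frac C\eps(\eps^2L)^{2/3}\|\beta\|_{L^6}^2\le C .
\end{equation}
Write $\hat\jmath=\hat\alpha+\beta+\eta$. Then
\[
\eta=\Pi(\hat\jmath-j(u))=\Pi\big((1-\hat\rho^2)(\hat\alpha+\beta+\eta)\big).
\]
By the choice of $\rho_0$, the term containing $\eta$ on the right can be absorbed in $L^2(w)$. So \eqref{source} gives $\int_Mw|\eta|^2\le C$.

\step3{The modulus} On $\{r>R_1\eps\}$, the function $s:=1-\rho\in[0,\frac12]$ solves
\[
-\Delta s+\frac{\rho(1+\rho)}{\eps^2}\,s=\rho|\hat\jmath|^2-(f-\Sh^2u,\hat u).
\]
Test this with $\zeta^2ws$, where $\zeta=0$ on $\{r\le R_1\eps\}$, $\zeta=1$ on $\{r\ge R_0\eps\}$ and $|\nabla\zeta|\le C/\eps$. Since $|\nabla(\zeta^2w)|^2\le C\zeta^2/\eps^2$, Young's inequality gives
\[
\int\zeta^2w\Big(|\nabla s|^2+\frac{s^2}{\eps^2}\Big)\le C\int\frac Vw+C\eps^2\int w\,(|\hat\alpha|^4+|\beta|^4+|f|^2+1)+C\int w|\eta|^2\le C .
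\]
Here we used $\int\eps^{-2}w^{-3}\le C$ and $\eps^2w\le C\eps$. Finally, on $\{r\geq R_0\eps\}$,
\[
Z=\d\rho\otimes\hat u+\big(\rho\eta+(\hat\alpha-\alpha)-s(\hat\alpha+\beta)\big)\otimes i\hat u .
\]
So \eqref{weighted} follows from the last estimate, \eqref{alpha} and \eqref{source}.
\end{proof}

We say that the sequence is \emph{tight} if $K^2\dist(x_j,x_l)\to0$ whenever the cores $x_j$ and $x_l$ have the same limit. This is automatic if $K$ is bounded.

\begin{prop}\label{stat}
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item There are $C$ and $\eps_0$, depending only on $M$ and $\Lambda$, such that every field satisfying \eqref{static} with $\eps<\eps_0$ obeys
\[
\dist\big(F_\eps(u)-\tfrac12\|\beta\|^2,\ \pi L\Z\big)\le C\log K .
\]
\item Assume that $\|f\|\to0$ and that $\xi$ is bounded. Along a subsequence, $u\to v$ in $W^{1,p}$ for all $p<2$, where $v$ is a stationary field for some $(\a,\db,\xi_0)$ with all $d_k\neq0$. Moreover, $\omega(u)\to2\pi\sum d_k\delta_{a_k}$ and $\xi\to\xi_0$.
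\item If in addition the sequence is tight, then every core tends to some $a_k$, and
\[
\frac{e_\eps(u)}L\rightharpoonup\pi\sum_kd_k^2\delta_{a_k},\qquad F_\eps(u)-\pi L\sum_kd_k^2\to W(v)+c
\]
for some $c\in\mathcal C$. If all $|d_k|=1$, then $c=n\gamma$.
\item If in addition $\DD$ is bounded, then for every smooth $X$
\[
\int_M(f,D_Xu)\to-\sum_k(\nabla_{a_k}W(v),X(a_k)),\qquad\liminf\DD\ge\sum_k\frac{|\nabla_{a_k}W(v)|^2}{\pi d_k^2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\step1{Expansion of the energy} Let $R\ge R_0$. We have $\int_{\{r\ge R\eps\}}|\alpha+\beta|^2/w\le C/R+o(1)$. So \eqref{weighted} and the Cauchy--Schwarz inequality give
\[
\int_{\{r\ge R\eps\}}\big(\tfrac12|Du|^2+V\big)=\frac12\int_{\{r\ge R\eps\}}|\alpha+\beta|^2+O(R^{-1/2})+o(1).
\]
Next, $\int_M(\alpha,\beta)=0$, and $\int_{\{r<R\eps\}}(|\alpha||\beta|+|\beta|^2)\to0$ by \eqref{theta}. Write $\alpha=-i\nabla\psi$. On $B_{R\eps}(x_j)$, the oscillation of $\psi+q_j\log\dist(\cdot,x_j)$ is $o(1)$, because the other cores are at distance $\gg\eps$. Integrating by parts, we get
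\[
\frac12\int_{\{r\ge R\eps\}}|\alpha|^2=\pi\sum_jq_j^2\log\frac1{R\eps}+W_0(\mathbf x,\mathbf q)+o(1).
\]
We add the energy of the balls $B_{R\eps}(x_j)$, let $\eps\to0$ and then $R\to\infty$. The result is
\begin{equation}\label{expansion}
F_\eps(u)=\pi L\sum_jq_j^2+W_0(\mathbf x,\mathbf q)+\tfrac12\|\beta\|^2+\tfrac12\|\Sh u\|^2+\sum_j\gamma(U_j)+o(1).
\end{equation}

\step2{Small clusters are in equilibrium} We may assume that the cores converge. We may also assume that the ratios of their mutual distances, and the products of these distances with $K^2$, converge in $[0,\infty]$. Call a set $I$ of at least two cores a \emph{cluster} if its diameter $\ell_I$ tends to $0$ and is negligible compared with its distance to the other cores. The \emph{children} $J$ of $I$ are the classes of the relation $\dist(x_j,x_l)=o(\ell_I)$. Each child is a single core or a cluster. We let $q_J$ be its total degree.

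Take isothermal coordinates in which the metric is Euclidean at the limit point of $I$. Centre them at a core of $I$ and rescale by $\ell_I$. The children then converge to distinct points $y_J\in\R^2$. Let $\mathcal K_I$ be the value of \eqref{Kirch} at these points. Two cores with the same limit lie in different children of exactly one cluster. So \eqref{W0} gives
\begin{equation}\label{tree}
W_0(\mathbf x,\mathbf q)=W_0(\a,\db)+\sum_I\Big(\mathcal K_I-\pi\log\ell_I\sum_{J\ne J'}q_Jq_{J'}\Big)+o(1).
\end{equation}
Here $(\a,\db)$ lists the limit points of non-zero total degree.

We claim that \emph{if $K^2\ell_I\to0$, then $(y_J)$ is a critical point of $\mathcal K$}. In the rescaled variable $y$, take $X_0\in C_c^\infty(\R^2;\R^2)$ constant near each $y_J$. Use in \eqref{stress} the field $X$ whose components in the original coordinates are $\ell_IX_0(y)$. The left-hand side is $O(\ell_I\sqrt\DD)$, and $\int|\mathcal R|=O(\ell_IK)$. Where $X_0$ is locally constant, $(\Sigma,DX)=0$ and $\dv X=O(\ell_I)$.

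On the remaining region $w\ge c\,\ell_I/\eps\to\infty$, so $\int(|Z|^2+V)\to0$ there. The $L^2$-norm of $\beta$ on that region is $O(\ell_I^{1/2}K)=o(1)$. The rescaled $\alpha$ converges uniformly there to $\alpha_0:=\sum_Jq_J\,\d\arg(y-y_J)$. Hence
\[
\int_{\R^2}\big(\alpha_0\otimes\alpha_0-\tfrac12|\alpha_0|^2\,\mathrm{Id},\ \nabla X_0\big)=0 .
\]
The tensor is divergence-free away from the $y_J$. By the flat case of \eqref{residue}, the integral equals $-\sum_J\nabla_{y_J}\mathcal K\cdot X_0(y_J)$. The claim follows.

Differentiating $\mathcal K$ along dilations, we see that such a cluster satisfies
\begin{equation}\label{balance}
\sum_{J\ne J'}q_Jq_{J'}=0,\qquad\text{that is,}\qquad q_I^2=\sum_Jq_J^2 .
\end{equation}
Every other cluster has $|\log\ell_I|\le C\log K$. Therefore
\begin{equation}\label{W0log}
W_0(\mathbf x,\mathbf q)=O(\log K).
\end{equation}
By \eqref{expansion}, every sequence satisfying \eqref{static} has a subsequence on which the estimate in (i) holds with some constant. The uniform statement follows by contradiction.

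\step3{Proof of (ii) and (iii)} By \eqref{theta}, $\theta$ converges in every $W^{1,q}$, along a subsequence, to some $\theta_0$. Also $\alpha\to\alpha[\a,\db]$ in $L^p$, and locally uniformly away from the limits of the cores. By \eqref{weighted}, $Z\to0$ in $L^p$ on $\{r\ge R_0\eps\}$, and in $L^2$ away from those limits. The $L^p$-norm of $Du$ on $\{r<R_0\eps\}$ tends to $0$. So $u$ converges to a unit field $v$ in $W^{1,p}$, and in $H^1_{\rm loc}$ away from the limits of the cores, with
\[
j(v)=\alpha[\a,\db]+\d\theta_0+\xi_0 .
\]
Thus $e^{-i\theta_0}v$ is a canonical harmonic field, and \eqref{theta} becomes \eqref{EL}. This proves (ii).

If the sequence is tight, then \eqref{balance} holds for all clusters. By induction, the square of the total degree at each limit point equals the sum of the corresponding $q_j^2$. In particular, this degree is not zero. Now \eqref{expansion} and \eqref{tree} give the limit of the energy, with $c=\sum_I\mathcal K_I+\sum_j\gamma(U_j)\in\mathcal C$. The computation of Step~1, made on a small fixed ball around $a_k$, shows that the energy of this ball is $\pi d_k^2L+O(1)$. The energy outside these balls is bounded. If all $|d_k|=1$, exactly one core, of degree $\pm1$, tends to each $a_k$, so $c=n\gamma$.

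\step4{Proof of (iv)} Any weak limit of $\Sigma(u)/L$ has the form $\sum_k\Sigma_k\delta_{a_k}$, with $\Sigma_k$ symmetric. By \eqref{stress}, $\int(\Sigma(u),DX)$ is bounded for each $X$. Since $DX(a_k)$ is arbitrary, $\Sigma_k=0$. Hence $L^{-1}\int|D_Xu|^2\to\pi\sum d_k^2|X(a_k)|^2$, and
\begin{equation}\label{CSineq}
\Big|\int_M(f,D_Xu)\Big|^2\le\DD\,\pi\sum_kd_k^2|X(a_k)|^2+o(1).
\end{equation}
So only the values $X(a_k)$ matter, and we may take $X$ constant in isothermal coordinates near each $a_k$. By \eqref{weighted}, \eqref{BMR} and \eqref{balance}, $V\rightharpoonup\frac\pi2\sum d_k^2\delta_{a_k}$. The right-hand side of \eqref{stress} therefore tends to
\[
\int_M\big[(\Sigma(v),DX)+\mathcal R(v,X)\big]-\frac\pi2\sum_kd_k^2\dv X(a_k).
\]
By \eqref{EL}, $(-\Delta_gv+\Sh^2v,D_Xv)=0$ away from the $a_k$. Integrating this identity outside small balls shows that the last integral equals $-\sum_k\lim_\delta\int_{\partial B_\delta(a_k)}\Sigma(v)(X,\nu)$. The first assertion now follows from \eqref{residue} and \eqref{force}. The second follows from \eqref{CSineq} with $X(a_k)=\nabla_{a_k}W(v)/(\pi d_k^2)$.
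\end{proof}

\subsection{A priori bounds for the flow}

From now on $u=u_\eps$ solves \eqref{GL}, and \eqref{H1} holds. The solution is global and smooth for $t>0$, and $|u|\le1$ by the maximum principle. We use the notation of the previous subsection at each time. Then $f=-\partial_tu/L$, and $E(t):=F_\eps(u(t))$ satisfies
\[
-E'=\DD=L^{-1}\|\partial_tu\|^2 .
\]
Every time-dependent field $z$ satisfies
\begin{equation}\label{dtj}
\partial_tj(z)=\d(\partial_tz,iz)+\mathcal V(z),\qquad\mathcal V(z):=2(Dz,i\partial_tz).
\end{equation}

We recall the Jacobian estimate of Jerrard and Soner \cite{JS02}. Let $\C$-valued maps on a bounded domain of $\R^2$ or $\R^3$ have Ginzburg-Landau energy at most $AL$. Then their Jacobians are precompact in the dual of $C_c^{0,s}$, for $0<s\le1$, and every limit is a measure of mass at most $CA$. The next lemma is a crude form of the product estimate of \cite{SSprod}.

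\begin{lemma}\label{velocity}
Let $z_\eps(t)$, for $t$ in a compact interval $J_\eps$, be fields with $|z_\eps|\le1$ and $F_\eps(z_\eps(t))\le\Lambda'L$. Put $\ell_\eps:=L^{-1/2}\int_{J_\eps}\|\partial_tz_\eps\|\,\d t$. For every smooth $1$-form $\zeta$,
\[
\Big|\int_{J_\eps}\int_M(\mathcal V(z_\eps),\zeta)\,\d t\Big|\le C\|\zeta\|_{L^\infty}\ell_\eps+o(1)(1+\ell_\eps),
\]
where $C$ depends only on $M$ and $\Lambda'$, and $o(1)$ is uniform over all such families.
\end{lemma}

\begin{proof}
By subdividing $J_\eps$ and arguing along subsequences, we may assume that $\ell_\eps\to\ell\le1$. By a partition of unity, we may assume that $\zeta$ is supported in a chart. Both sides are invariant under reparametrization of time. Given $\delta>0$, we reparametrize on $[0,\ell_\eps+\delta]$ so that $\|\partial_tz_\eps\|^2\le L$. We then extend $z_\eps$ constantly in time to $(-\delta,\ell+3\delta)$. The space-time energy is at most $C(\ell+\delta)L$.

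In a unit frame with connection form $A$, the form $\mathcal V$ is the sum of $A\,\partial_t|z_\eps|^2$ and of twice the space-time components of the Jacobian. The first term contributes $O(\eps\sqrt L)$. We apply the Jacobian estimate to the second, with a cut-off in time equal to $1$ on $[0,\ell+2\delta]$, and let $\delta\to0$.
\end{proof}

\begin{prop}\label{length}
Assume \eqref{H1}. If $\xi(u_\eps(t))$ is bounded for one $t\ge0$, then it is bounded uniformly on every interval $[0,T]$. In this case, for each $T$ there is a modulus of continuity $\varpi$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For every smooth co-closed $1$-form $\zeta$, uniformly in $s,t\in[0,T]$,
\[
\Big|\int_M\big(j(u(t))-j(u(s)),\zeta\big)\Big|\le\|\zeta\|_{L^\infty}\varpi(|t-s|)+o(1).
\]
\item For $0<s<t\le T$, $\ \limsup_\eps\int_s^t\sqrt\DD\le\varpi(t-s)$.
\item For $0<s<T$, $\ \lim_{A\to\infty}\limsup_\eps\big|\{t\in[s,T]:\dist(E(t),\pi L\Z)>A\}\big|=0$.
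\end{enumerate}
\end{prop}

\begin{proof}
\step1{Low modes of the phase} Let $0<\lambda_1\le\lambda_2\le\dots$ be the positive eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\phi_l$. Put $\theta_l:=\int_M\theta\phi_l$. By \eqref{theta},
\[
P:=(\partial_tu,iu)=L\big(\Delta\theta-(\Sh^2u,iu)\big).
\]
Testing \eqref{dtj} with $\d\phi_l$ gives
\[
\theta_l'+\lambda_lL\theta_l=O(L)+m_l'/\lambda_l,\qquad m_l(t):=\int_0^t\int_M(\mathcal V(u),\d\phi_l).
\]
We have $\int_s^t\sqrt\DD\le\sqrt{\Lambda L(t-s)}$. So Lemma~\ref{velocity} gives $|m_l(t)-m_l(s)|\le C_l(1+L|t-s|)$. Duhamel's formula and an integration by parts yield
\begin{equation}\label{modes}
|\theta_l(t)-e^{-\lambda_lLt}\theta_l(0)|\le C_l\qquad\text{for all }t\ge0 .
\end{equation}

\step2{Removing the initial phase} The initial phase may carry an energy of order $L$, which we subtract. Fix $n\ge1$. Below, $C$ and $c$ depend only on $M$ and $\Lambda$, while $C_n$ and the required smallness of $\eps$ may also depend on $n$. Let
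\[
\Theta:=\sum_{l\le n}e^{-\lambda_lLt}\theta_l(0)\phi_l,\qquad\tilde u:=e^{-i\Theta}u,\qquad b(t):=\sqrt L\,e^{-\lambda_1Lt}.
\]
Then $\partial_t\Theta=L\Delta\Theta$, $\|\d\Theta\|^2\le2\Lambda L$, $\|\Delta\Theta\|\le C_nb$ and $F_\eps(\tilde u)\le CL$. By \eqref{modes}, $\int_MP\,\partial_t\Theta=L^2\|\Delta\Theta\|^2+O(C_nL^2b)$. Since $|P|\le|\partial_tu|$, both $L^{-1}\|\partial_t\tilde u\|^2$ and $L^{-1}\|P-\partial_t\Theta\|^2$ are at most
\[
\frac1L\Big(\|\partial_tu\|^2-2\int_MP\,\partial_t\Theta+\|\partial_t\Theta\|^2\Big)\le\DD-L\|\Delta\Theta\|^2+C_nLb=:\tilde\DD .
\]
Here $\tilde\DD=-\tilde E'$, where $\tilde E:=E-\frac12\|\d\Theta\|^2+C_nb/\lambda_1$. Recalling the formula for $P$, we obtain
\begin{equation}\label{tilde}
\|\partial_t\tilde u\|^2\le L\tilde\DD,\qquad\|\Delta(\theta-\Theta)\|^2\le C+2\tilde\DD/L,\qquad\DD\le\tilde\DD+C_nLb^2 .
\end{equation}
Put $\tau_\eps:=L^{-2/3}$. For $t\ge\tau_\eps$, the function $b$ is smaller than any power of $1/L$. So there $\tilde E=E+o(1)$ and $\tilde\DD=\DD+o(1)$.

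\step3{A differential inequality} Let $J$ be a bounded time interval. Put $R:=\sup_J\|\xi\|$ and $\delta(t):=\dist(\tilde E(t),\pi L\Z)$. We claim that, on $J$,
\begin{equation}\label{diffineq}
\delta\le C(1+R^2)+C_n\sqrt L\,\mathbf 1_{\{t\le\tau_\eps\}}+C\log(2+\tilde\DD)+\frac{C\tilde\DD}{\lambda_{n+1}L}.
\end{equation}
If $\DD>L^3$, the last term exceeds $\pi L$ and the claim is trivial. Otherwise Proposition~\ref{stat}(i) applies. By \eqref{modes},
\[
\big|\|\d\theta\|^2-\|\d\Theta\|^2\big|\le\|\d(\theta-\Theta)\|^2+C_nb .
\]
If $\tilde\DD\le L$, then $\|\d(\theta-\Theta)\|^2\le C$ by \eqref{tilde}. If $\tilde\DD>L$, then \eqref{modes} and \eqref{tilde} give
\[
\|\d(\theta-\Theta)\|^2\le C_n+\frac{\|\Delta(\theta-\Theta)\|^2}{\lambda_{n+1}}\le\log\tilde\DD+\frac{C\tilde\DD}{\lambda_{n+1}L}.
\]
Finally, $\log(2+\DD)$ is at most $C\log L$ for $t\le\tau_\eps$, and at most $\log(3+\tilde\DD)$ afterwards. This proves \eqref{diffineq}.

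The function $\tilde E$ is monotone and its range has length at most $CL$. So, for any Borel function $h\ge0$,
\begin{equation}\label{coarea}
\int h(\delta(t))\,\tilde\DD(t)\,\d t\le C\int_0^{\pi L}h(s)\,\d s .
\end{equation}
Let $A\ge4C(1+R^2)$, with $C$ as in \eqref{diffineq}. We split $J$ into three sets.
\begin{itemize}[leftmargin=1.5em]
\item On $\{\delta\le A\}$, the Cauchy--Schwarz inequality and \eqref{coarea} bound the integral of $\tilde\DD^{1/2}$ by $C\sqrt{A|J|}$.
\item On $\{t\le\tau_\eps,\ \delta\le4C_n\sqrt L\}$, the same argument bounds it by $C_nL^{-1/12}$.
\item On the rest of $J$, \eqref{diffineq} gives $\tilde\DD\ge c\min(e^{c\delta},\lambda_{n+1}L\delta)$. We write $\tilde\DD^{1/2}=\tilde\DD^{-1/2}\tilde\DD$ and use \eqref{coarea}.
\end{itemize}
Altogether,
\begin{equation}\label{len}
\int_J\tilde\DD^{1/2}\le C\sqrt{A|J|}+Ce^{-cA}+C\lambda_{n+1}^{-1/2}+C_nL^{-1/12}.
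\end{equation}
Writing $1=\tilde\DD^{-1}\tilde\DD$ instead, we find that the third set has measure at most $Ce^{-cA}+o(1)$.

\step4{Conclusion} If $\zeta$ is co-closed, then
\[
\int_M(j(\tilde u)-j(u),\zeta)=\int_M(1-|u|^2)(\d\Theta,\zeta)=o(1).
\]
So \eqref{dtj}, \eqref{tilde} and Lemma~\ref{velocity}, applied to $\tilde u$, control the increments of $\int_M(j(u),\zeta)$ on $J$ by the left-hand side of \eqref{len}.

Take $\zeta$ harmonic, $n=1$ and $A=4C(1+R^2)$. We find that the oscillation of $\xi$ on $J$ is at most $C(1+R)\sqrt{|J|}+C$. If $|J|$ is below a constant depending only on $M$ and $\Lambda$, this gives $\sup_J\|\xi\|\le2\inf_J\|\xi\|+C$. Iterating forwards and backwards in time proves the first assertion.

Now $R$ is bounded on $[0,T]$. In \eqref{len} we let $\eps\to0$, then $n\to\infty$, and we take the infimum over the admissible $A$. This gives (i) and (ii). The estimate on the measure of the third set gives (iii).
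\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\step1{Compactness and the times $t_l$} In a unit frame with connection form $A$, the vorticity $\omega(u)$ is twice the Jacobian plus $\d((|u|^2-1)A)$. By the Jacobian estimate, $\omega(u_\eps(t))$ is precompact in $W^{-1,p}$ for each $t$, and its limits are measures of bounded mass. Apply Proposition~\ref{length}(i) with $\zeta$ harmonic or co-exact. The Arzel\`a--Ascoli argument then gives a subsequence for which (i) holds.

By Helly's theorem, we may assume that $E(t)/(\pi L)$ converges for all $t$ to a non-increasing function $N(t)\in[0,\Lambda/\pi]$. By Proposition~\ref{length}(iii), $N$ is an integer almost everywhere. Let $t_1<\dots<t_m$ be its jump points in $(0,\infty)$, and let $N_l$ be its value on $I_l$.

Let $[s,t]\subset I_l$. By Proposition~\ref{length}(iii) again, for small $\eps$ there are times in $I_l$, before $s$ and after $t$, at which $|E-\pi N_lL|\le C$. By monotonicity, the same bound holds on $[s,t]$. So, along a further subsequence, $E(t)-\pi N_lL\to\varphi(t)$ for all $t\in I_l$, and
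\begin{equation}\label{diss}
\int_s^t\DD\to\varphi(s)-\varphi(t)<\infty\qquad\text{for all }[s,t]\subset I_l .
\end{equation}

Call a subsequence \emph{good at $t$} if $\DD(t)$ is bounded along it. By Fatou's lemma, good subsequences exist for a.e.\ $t$. All parts of Proposition~\ref{stat} apply to them. So, for a.e.\ $t\in I_l$, we have $\omega(t)=2\pi\sum d_k\delta_{a_k}$ with $\sum d_k^2=N_l$, and $\xi(t)\in\LL(\a,\db)$. At this stage the number of the vortices and their degrees may depend on $t$.

\step2{The averaged law} Let $\vartheta_\eps(t)$ be the zero-mean function whose Laplacian is $(\Sh^2u,iu)$ minus its average. We may assume that $\vartheta_\eps$ converges weakly-$*$ in $L^\infty(0,\infty;W^{2,4})$ to some $\bar\theta$. Then $|\Delta\bar\theta|\le C$. So $\nabla\bar\theta(t)$ is bounded and has modulus of continuity $Cs|\log s|$ for small $s$.

For a.e.\ $t$, let $\Phi_k^\eps(t)$ and $\Phi_k(t)$ be the right-hand side of \eqref{force} for the triple $(\a,\db,\xi)$ at time $t$, with $\theta$ replaced by $\vartheta_\eps(t)$ and $\bar\theta(t)$ respectively. Then $\Phi^\eps-\Phi$ is bounded and tends weakly to $0$. Put
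\[
|\Phi|_*^2:=\sum_k\frac{|\Phi_k|^2}{\pi d_k^2}.
\]
Suppose that $\|f(t)\|\to0$ and $u_\eps(t)\to v$ along a subsequence. Then $\vartheta_\eps(t)$ converges in $C^1$ to the phase of $v$, up to a constant, so
\begin{equation}\label{Phiv}
\Phi^\eps(t)\to\nabla_\a W(v).
\end{equation}
By Proposition~\ref{stat}(iv), along every subsequence that is good at $t$,
\begin{equation}\label{good}
\int_M(f,D_Xu)+\sum_k(\Phi_k^\eps,X(a_k))\to0,\qquad\big(|\Phi^\eps|_*^2-\DD\big)^+\to0 .
\end{equation}
In particular, $|\Phi(t)|\le C+C\liminf_\eps\sqrt{\DD(t)}$. By Fatou's lemma and Proposition~\ref{length}(ii),
\begin{equation}\label{h}
h:=1+|\Phi|\in L^1(0,T)\qquad\text{for every }T .
\end{equation}

The first expression in \eqref{good} tends to $0$ in $L^1_{\rm loc}(I_l)$. Indeed, it is bounded by $C\sqrt\DD+Ch$. On $\{\DD\le A\}$ we use dominated convergence. By \eqref{diss}, the complement has measure at most $C/A$, and the integral of $\sqrt\DD$ on it is at most $C/\sqrt A$.

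Let $\mu_\eps:=e_\eps(u)/L$. For a smooth function $\zeta$, equation \eqref{GL} gives
\[
\frac\d{\d t}\int_M\zeta\,\mu_\eps=\int_M(f,D_{\nabla\zeta}u)-\int_M\zeta|f|^2 .
\]
By \eqref{diss}, the right-hand side is a bounded sequence in $L^2_{\rm loc}(I_l)$ plus a term that vanishes in $L^1_{\rm loc}(I_l)$. So we may assume that $\mu_\eps(t)\rightharpoonup\mu(t)$ for every $t\in I_l$, with $\mu$ continuous. For a.e.\ $t$ we have $\mu(t)=\pi\sum d_k^2\delta_{a_k}$, and
\begin{equation}\label{avg}
\frac\d{\d t}\int_M\zeta\,\d\mu(t)=-\sum_k(\Phi_k(t),\nabla\zeta(a_k)).
\end{equation}
By \eqref{h}, $\mu$ extends continuously to the closure of $I_l$. Each $\mu(t)$ is $\pi$ times a sum of $N_l$ Dirac masses, and its support contains that of $\omega(t)$.

\step3{Vortices do not split or merge inside $I_l$} Fix $\bar t$ in the closure of $I_l$ and an atom $x$ of $\mu(\bar t)$, of mass $\pi S$. Let $2\pi d$ be the mass of $\omega(\bar t)$ at $x$. Take an isothermal coordinate $z\in\C$, with $g=e^{2\sigma}|\d z|^2$, on a small disc around $x$. For a.e.\ $t\in I_l$ near $\bar t$, the vortices in the disc lie near $x$. Their coordinates $z_k$ and degrees satisfy $\sum d_k^2=S$ and $\sum d_k=d$. Put
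\[
z_*:=\frac1S\sum_kd_k^2z_k,\qquad y_k:=z_k-z_*,\qquad Y:=\sum_kd_k^2|y_k|^2 .
\]
The function $Y$ is a polynomial in the moments of $\mu(t)$. So it is absolutely continuous up to $\bar t$, and $Y(\bar t)=0$. Let $\hat\Phi_k\in\R^2=\C$ be the coordinates of $\Phi_k$ as a covector. By \eqref{avg},
\[
\pi Y'=-2\sum_ke^{-2\sigma(z_k)}\,\hat\Phi_k\cdot y_k .
\]

The function $\psi+\sum_kd_k\log|z-z_k|$ is bounded in $L^1$, and its Laplace--Beltrami operator equals $\kappa$ in the disc. So its derivatives are bounded near $x$. Moreover,
\[
\log\dist(z,z_k)=\log|z-z_k|+\sigma(z_k)+\tfrac12\nabla\sigma(z_k)\cdot(z-z_k)+O(|z-z_k|^2).
\]
Hence \eqref{force} gives
\[
\hat\Phi_k=\overline{Q_k}+d_kB_t(z_k)+\pi d_k^2\nabla\sigma(z_k),\qquad Q_k:=-2\pi d_k\sum_{j\ne k}\frac{d_j}{z_k-z_j},
\]
where $B_t$ is bounded and has modulus of continuity $Cs|\log s|$, uniformly in $t$. In particular, $|Q_k|\le Ch$. Symmetrizing in $j$ and $k$, and using $\sum d_k^2y_k=0$, we find
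\begin{equation}\label{algebra}
\sum_kQ_ky_k=-\pi(d^2-S),\qquad\sum_kQ_ky_k^2=-2\pi d\sum_kd_ky_k .
\end{equation}
We now freeze $\sigma$, $\nabla\sigma$ and $B_t$ at $z_*$. The first identity in \eqref{algebra} gives
\begin{equation}\label{virial}
Y'=2e^{-2\sigma(z_*)}(d^2-S)+O\Big(\Big|\sum_kd_ky_k\Big|+hY+Y|\log Y|\Big).
\end{equation}

Suppose that $I_l$ contains times to the right of $\bar t$. If $d^2<S$, then $Y'\le-c+ChY$ for $t$ slightly larger than $\bar t$. By \eqref{h} and Gronwall's lemma, $Y$ becomes negative, which is absurd. So $d^2\ge S$. In the same way, $d^2\le S$ if $I_l$ contains times to the left of $\bar t$.

If $d^2=S$, then $d\ne0$, and the second identity in \eqref{algebra} gives $|\sum d_ky_k|\le ChY$. So $|Y'|\le ChY+CY|\log Y|$. By Osgood's lemma, $Y\equiv0$ near $\bar t$.

At an interior time $\bar t$ both inequalities hold. Hence every atom of $\mu(\bar t)$ continues, in both directions, as a single vortex of constant degree. The number of the vortices and their degrees are therefore constant on $I_l$, and \eqref{avg} becomes
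\begin{equation}\label{avgODE}
\pi d_k^2\,a_k'=-\Phi_k\qquad\text{a.e.\ in }I_l .
\end{equation}
The right-hand side is locally bounded in $I_l$ and integrable up to the finite endpoints. Also $\xi(t)\in\LL(\a(t),\db)$ for all $t\in I_l$, by continuity. This proves (ii). Taking $\bar t$ to be an endpoint, and using the continuity of $\omega$, we obtain (v).

\step4{The derivative of $\varphi$} For $c\in\mathcal C$, let $\mathcal Z_c\subset I_l\times L^2$ be the set of pairs $(t,v)$ such that $v$ is stationary for $(\a(t),\db,\xi(t))$ and $\varphi(t)=W(v)+c$. Call $t$ \emph{exceptional} if, for some $c$, some point $(t,v)\in\mathcal Z_c$ has a neighbourhood in $\mathcal Z_c$ on which the first coordinate is constant. The set $\mathcal C$ is countable and each $\mathcal Z_c$ has a countable base. So there are only countably many exceptional times.

Let $(t,v)\in\mathcal Z_c$ with $t$ not exceptional. There are points $(s_n,v_n)\in\mathcal Z_c$ that tend to $(t,v)$, with $s_n\ne t$. Since $\a$ is locally Lipschitz, Lemma~\ref{chain} gives
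\begin{equation}\label{quot}
\varphi(s_n)-\varphi(t)=\big(\nabla_\a W(v),\a(s_n)-\a(t)\big)+o(|s_n-t|).
\end{equation}
If $\varphi$ and $\a$ are differentiable at $t$, it follows that $\varphi'(t)=(\nabla_\a W(v),\a'(t))$.

By Proposition~\ref{stat}(iii), this applies to every limit $v$ of $u_\eps(t)$ along a good subsequence. In view of \eqref{Phiv}, for a.e.\ $t$ we have $(\Phi^\eps(t),\a'(t))\to\varphi'(t)$ along every subsequence that is good at $t$. On compact subintervals $|\{\DD>A\}|\le C/A$, so the convergence holds in measure. Since $\Phi^\eps\rightharpoonup\Phi$ and $\Phi^\eps$ is locally bounded, \eqref{avgODE} yields
\begin{equation}\label{phiprime}
\varphi'=(\Phi,\a')=-|\Phi|_*^2=-\pi\sum_kd_k^2|a_k'|^2\qquad\text{a.e.\ in }I_l .
\end{equation}

\step5{The exact law} The second limit in \eqref{good} holds along the whole sequence, because $\Phi^\eps$ is locally bounded. Let $\Gamma$ be any weak-$*$ limit of $|\Phi^\eps|_*^2$ in $L^\infty_{\rm loc}(I_l)$. By dominated convergence and \eqref{diss}, $\int_s^t\Gamma\le\varphi(s)-\varphi(t)$ for all $s<t$. Differentiating and using \eqref{phiprime}, we get
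\[
\Gamma\le-\varphi'=|\Phi|_*^2\qquad\text{a.e.}
\]
So the weak convergence $\Phi^\eps\rightharpoonup\Phi$ is strong in $L^2_{\rm loc}(I_l)$. Also $\|f\|^2=\DD/L\to0$ in $L^1_{\rm loc}(I_l)$. Along a last subsequence, $\Phi^\eps(t)\to\Phi(t)$ and $\|f(t)\|\to0$ for a.e.\ $t$.

At such a time, Proposition~\ref{stat}(ii) shows that $u_\eps(t)$ is precompact and that each cluster point $v$ is stationary. By \eqref{Phiv}, $\nabla_\a W(v)=\Phi(t)$. Together with \eqref{avgODE}, this proves (iii).

\step6{The energy balance} Let $t\in I_l$ be a continuity point of $\varphi$. Choose times $s_n\to t$, each with a good subsequence along which $K\le K_n$. Along that subsequence, the set $\{|u_\eps(s_n)|\le\frac12\}$ shrinks to the points $a_k(s_n)$. So we can pick $\eps_n\to0$ such that this set lies within distance $1/(nK_n^2)$ of those points. We can also require that $\|f(s_n)\|\le1/n$, and that the vorticity, the flux and $E-\pi N_lL$ at time $s_n$ are within $1/n$ of their limits.

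The sequence $u_{\eps_n}(s_n)$ is tight. By Proposition~\ref{stat}(iii), $(t,v)\in\mathcal Z_c$ for some $v$ and $c$. By \eqref{quot}, at all but countably many $t$ the difference quotients of $\varphi$ stay bounded along some sequence. By de la Vall\'ee Poussin's theorem, the non-atomic singular part of the measure $-\d\varphi$ is concentrated on the set where $\varphi'=-\infty$. This set is countable, so that part vanishes. Now (iv) follows from \eqref{phiprime}. \qed

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{ex}}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem~\ref{main}(v) at $t_0=0$, exactly one trajectory leaves each $a_k^0$, it has degree $d_k$, and there are no others. Suppose that $t_1<\infty$ and that the points $a_k(t_1^-)$ are distinct. The same argument gives $N_1=N_0$, which is false. So $t_1$ is a collision time. If $j\ge2$ vortices of the same sign collided, (v) would give $j>j^2$. Hence $t_1=+\infty$ when all the signs agree.

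Let $t<t_1$ be a time as in Step~5 above, and let $u_\eps(t)\to v$ along a subsequence. By \eqref{expansion} and \eqref{W0log}, $E(t)/(\pi L)\to\sum_jq_j^2$, so $\sum_jq_j^2=n$. Each $a_k(t)$ is the limit of at least one core. So there are exactly $n$ cores, with distinct limits, and the sequence is tight. Proposition~\ref{stat}(iii) gives $\varphi(t)=W(v)+n\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
Let $\tau$ be the unit field along the meridians. Its current is co-closed, so $\tau$ is a canonical harmonic field with vortices of degree $1$ at the poles. Let $k_1$ and $k_2$ be the principal curvatures along meridians and parallels. The renormalized energy of $e^{is}\tau$, for a constant $s$, is
\[
W^{(s)}=W^\intr+\frac12\int_M(k_1^2\cos^2s+k_2^2\sin^2s).
\]
Both curvatures are positive, and $k_1-k_2$ has a strict sign away from the poles. Hence $W^{(0)}\ne W^{(\pi/2)}$.

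Let $\varrho$ be the profile of the radial vortex and $r$ the distance to the nearest pole. The data
\[
u^0_{\eps,s}:=\varrho(r/\eps)\,e^{is}\tau,\qquad s\in[0,\pi/2],
\]
have energy $2\pi L+W^{(s)}+2\gamma+o(1)$, uniformly in $s$. So they are well-prepared along any convergent sequence $s=s_\eps$. The solutions $u_{\eps,s}$ are equivariant under rotations about the axis. By Corollary~\ref{cor}, there are two simple vortices for all times, and by symmetry they stay at the poles.

By reflection symmetry, $u_{\eps,0}$ remains a real multiple of $\tau$, and $u_{\eps,\pi/2}$ remains a real multiple of $i\tau$. Their cluster points are therefore $\pm\tau$ and $\pm i\tau$. By Corollary~\ref{cor} and monotonicity,
\[
F_\eps(u_{\eps,s}(t))-2\pi L\to W^{(s)}+2\gamma\qquad\text{for }s\in\{0,\pi/2\}\text{ and all }t>0 .
\]
For the one with the larger energy, the phase is not a minimizer of $\GG$.

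By Lemma~\ref{chain}, $W$ takes a finite set $\mathcal W$ of values on the stationary fields with vortices of degree $1$ at the poles. Choose $c\notin\mathcal W$ strictly between $W^{(0)}$ and $W^{(\pi/2)}$. For fixed $\eps$, the map $s\mapsto F_\eps(u_{\eps,s}(t_*))$ is continuous. So, for small $\eps$, it takes the value $2\pi L+c+2\gamma$ at some $s_\eps$. Along a subsequence, the solutions $u_{\eps,s_\eps}$ have $\varphi(t_*)=c+2\gamma$, while $\varphi(t)\in\mathcal W+2\gamma$ for a.e.\ $t$. Hence $\varphi$ is discontinuous at $t_*$.
\end{proof}

\end{document}
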